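\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\hlie}{\mathfrak{h}}
\newcommand{\mlie}{\mathfrak{m}}
\newcommand{\slie}{\mathfrak{s}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{prop}{Proposition}
\swapnumbers
\newtheorem{stmt}{}[subsection]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Nilpotent centralizers and the Cartan decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

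\begin{abstract}
  Consider a nilpotent element in the Lie algebra of a reductive group
  in good characteristic, and suppose that its centralizer $C$ is
  smooth. We give a short proof of McNinch's theorems that the root
  datum of a Levi factor of $C$ and the group $C/C^o$ are the same as
  for the corresponding element in characteristic zero.

  The root datum is read off from one exact sequence of modules for a
  torus. The component groups are compared by means of Hensel's lemma
  and the Cartan decomposition. The known case of adjoint groups is not
  used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The main results}
\label{sub:main}

Let $G_E$ and $G_F$ be connected reductive groups with a common root
datum, over algebraically closed fields $E$ and $F$, where $E$ has
characteristic $0$. In good characteristic the nilpotent orbits are
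indexed by Bala--Carter labels, and the set of labels depends only on
the root datum (\S\ref{sub:labels}). Take nilpotent elements
$X_E\in\Lie(G_E)$ and $X_F\in\Lie(G_F)$ with one and the same label, and
denote their scheme-theoretic centralizers by $C_E$ and $C_F$. Our
standing hypothesis is:
\begin{equation}
  \tag{$*$}
  \text{the characteristic of $F$ is good for $G_F$, and $C_F$ is smooth.}
\end{equation}

A \emph{Levi factor} of a linear algebraic group $C$ is a closed subgroup
$L$ such that $L^o$ is reductive and $C=L\ltimes R_u(C)$. Every Levi
factor is isomorphic to $C/R_u(C)$, so nothing below depends on which one
is chosen. Both of our centralizers have Levi factors, say
$L_E\subset C_E$ and $L_F\subset C_F$; see \ref{stmt:levi}.

\begin{theoreml}
  \label{thm:A}
  The reductive groups $L_E^o$ and $L_F^o$ have isomorphic root data.
\end{theoreml}

\begin{theoreml}
  \label{thm:B}
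  There is an isomorphism of groups $C_E/C_E^o\simeq C_F/C_F^o$.
\end{theoreml}

These are the main theorems of McNinch's paper \cite{Mc08}. He states them
for semisimple groups in very good characteristic, and then extends
Theorem~\ref{thm:A} to \emph{$D$-standard} groups and
Theorem~\ref{thm:B} to the smaller class of \emph{$T$-standard} groups.
Up to \'etale isogeny, a $D$-standard group is the connected centralizer
of a diagonalizable subgroup in the product of a torus and a semisimple
group in very good characteristic. For such a group the characteristic is
good, and the centralizer of every element of the Lie algebra is smooth
\cite[Prop.~12]{MT07}. So $(*)$ covers all of these cases.

Smoothness cannot be dropped from Theorem~\ref{thm:B}. The centralizer of
a non-zero nilpotent element for $\SL_2$ is $\mu_2\times\mathbf{G}_a$,
which is connected only in characteristic $2$.

\subsection{Earlier work}

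For adjoint groups, Theorem~\ref{thm:B} was first known from case-by-case
calculations, and was later obtained by Premet \cite{Pr03} and by McNinch
and Sommers \cite{MS03}. The method of \cite{Mc08} is to lift $X_F$ to a
section over a local ring, and to construct a Levi factor of the
centralizer group scheme. Theorem~\ref{thm:A} then follows from the local
constancy of root data. Theorem~\ref{thm:B} is reduced to the adjoint
case by following the sheaf of components through isogenies and
centralizers of tori.

Booher \cite[Rem.~4.20]{Bo19} noticed a gap in the proof in \cite{Mc08}
that the centralizer group scheme is smooth. Hardesty \cite{Ha18} proved
smoothness over a complete discrete valuation ring, together with
Theorem~\ref{thm:B}, for standard groups; he too relies on the adjoint
case. Cotner \cite{Co22} developed a general theory of centralizers of
sections over a reduced base. It includes the finiteness of the scheme of
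components, modulo the center, of a nilpotent centralizer
\cite[Thm.~5.8]{Co22}, and it yields results on component groups without
case-checking. A general tool for finiteness statements of this kind is
Alper's theory of geometrically reductive group schemes
\cite[Thms.~9.4.1 and 9.7.6]{Al14}; see \cite[\S1.2]{BCT22} for its use
with centralizers.

We therefore claim no novelty for the statements, nor priority in avoiding
case analysis. Our purpose is to give a short proof. It needs neither the
adjoint case nor any reduction by isogenies. It also does without the
smoothness of the full centralizer scheme, Levi factors over a base,
schemes of components, and geometric reductivity. We do not reprove the
results over general base rings in the papers just cited. From the theory
of nilpotent orbits we take only \ref{stmt:rep} and \ref{stmt:levi}, two
standard facts which concern one field at a time.

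\subsection{The method}

A label determines a cocharacter $\phi$ and a torus $S$, both defined over
$\Z$. For a suitable representative $X$ of the orbit, $S$ is a maximal
torus of a Levi factor $L$, and $\Lie(L)$ is the kernel of the surjection
$\glie(\phi;0)\to\glie(\phi;2)$ given by bracketing with $X$. This
determines the roots of $L^o$. The coroots are then forced, because the
reflections of $L^o$ are induced by elements of the Weyl group of $G$. No
lifting is needed for Theorem~\ref{thm:A}.

For Theorem~\ref{thm:B} we replace $L$ by a subgroup $\Gamma$ which has
the same group of components, and whose identity component is $S$. This
subgroup lifts to a smooth group scheme over the Witt vectors. The one
real point is that every component in characteristic $0$ has an integral
point. It follows from the Cartan decomposition and a determinant
(\S\ref{sec:integral}).

Several ideas are borrowed. The lifting of $X$ inside $\glie(\phi;2)$ is
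from \cite{Mc08}, and the smoothness of a stabilizer is deduced from that
of an orbit map in \cite{Mc08} and \cite{Co22}. In characteristic $0$ the
description of $\Lie(L)$ by weights of $S$ is familiar; see
\cite[\S3]{BG07}. The determinant is a standard relative invariant of a
prehomogeneous vector space \cite{SK77}. The argument of
\S\ref{sec:integral} adapts Mumford's proof that a reductive group acts
properly on stable points \cite[Ch.~2, \S1]{MFK94}; see also \cite{AHH21}
for the link between Cartan decompositions and reductivity.

\section{Recollections}

\subsection{Split groups}

Let $G$ be the split reductive group scheme over $\Z$ with the given root
datum, so that $G_E$ and $G_F$ arise from $G$ by base change. Fix a split
maximal torus $T$ and a set of simple roots $\Pi$. Write $W$ for the Weyl
group and $\glie$ for the Lie algebra of $G$. A ring written as a
subscript denotes base change. For $\phi\in X_*(T)$, we write
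$\glie(\phi;i)$ for the submodule on which $\phi$ has weight $i$.

The centralizer in $G$ of a subtorus of $T$, or of a set of cocharacters
of $T$, is a closed split reductive subgroup scheme with maximal torus
$T$. Its formation commutes with base change, and its Lie algebra is the
zero weight space in $\glie$. Every element of $W$ has a representative in
$N_G(T)(\Z)$. See \cite[Exp.~XIX, \S2]{SGA3} and \cite[II.1]{Ja03}.

\subsection{Discrete valuation rings}

Let $\B$ be a complete discrete valuation ring with uniformizer $\pi$,
field of fractions $K$, and algebraically closed residue field $F$.

\begin{stmt}
  \label{stmt:smooth}
  Let $Y$ and $Y'$ be smooth $\B$-schemes of finite type.
  \begin{enumerate}
  \item[(a)] A $\B$-morphism $Y\to Y'$ which is smooth on both geometric
    fibers is smooth, and hence open \cite[17.8.2]{EGA}.
  \item[(b)] \textup{(Hensel's lemma)} The map $Y(\B)\to Y(F)$ is
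    surjective \cite[18.5.17]{EGA}.
  \end{enumerate}
\end{stmt}

\begin{stmt}
  \label{stmt:cartan}
  \textup{(The Cartan decomposition; \cite[4.4.3]{BT72},
  \cite[3.3.3]{Ti79})} If $H$ is a split reductive group scheme over $\B$
  with split maximal torus $T$, then
  \[
    H(K)=\bigcup_{\lambda\in X_*(T)}H(\B)\,\lambda(\pi)\,H(\B).
  \]
\end{stmt}

\subsection{Labels and associated cocharacters}
\label{sub:labels}

A \emph{Bala--Carter label} is represented by subsets
$I\subset J\subset\Pi$ such that the standard parabolic subgroup $Q$ of
type $I$ in the standard Levi subgroup $G_J$ is distinguished. This is a
condition on the root system alone. Let $k$ be an algebraically closed
field of good characteristic. The orbit with this label is the
$G_k$-orbit which contains the dense $Q_k$-orbit in $\Lie R_u(Q_k)$. Every
nilpotent orbit arises in this way \cite[4.7, 4.10, 4.13]{Ja04}.

Fix $I\subset J$ representing the label of $X_E$ and $X_F$. Let
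$S\subset T$ be the subtorus with
\[
  X_*(S)=\{y\in X_*(T)\mid \langle\alpha,y\rangle=0
  \text{ for all }\alpha\in J\},
\]
so that $G_J=C_G(S)$. Let $\phi$ be the unique rational combination of the
coroots $\alpha^\vee$, $\alpha\in J$, which pairs to $0$ with the roots in
$I$ and to $2$ with the roots in $J\setminus I$. Then $\phi\in X_*(T)$
\cite[5.2]{Ja04}. Put
\[
  M=C_G(\phi),\qquad V=\glie(\phi;2),\qquad
  M_0=C_M(S),\qquad V_0=V^S,
\]
and write $\mlie$, $\mlie_0$, $\slie$ for the Lie algebras of $M$, $M_0$,
$S$. All of these are defined over $\Z$, and do not depend on $k$.

\begin{stmt}
  \label{stmt:rep}
  \cite[4.13, 5.2, 5.3]{Ja04} The orbit over $k$ with the given label
  contains an element $X\in V_{0,k}$ such that $S_k$ is a maximal torus of
  the centralizer of $X$ in $G_k$.
\end{stmt}

In the usual terminology, $X$ is distinguished in $\Lie(G_J)_k$ and $\phi$
is \emph{associated} with $X$. Hence the following applies.

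\begin{stmt}
  \label{stmt:levi}
  \cite[5.9--5.11]{Ja04} Let $X$ be as in \ref{stmt:rep}, and suppose that
  its centralizer $C$ in $G_k$ is smooth.
  \begin{enumerate}
  \item[(a)] $C\cap M_k$ is a Levi factor of $C$.
  \item[(b)] If $P=M_k\ltimes R_u(P)$ is the parabolic subgroup defined by
    $\phi$, the $P$-orbit of $X$ is dense in
    $\bigoplus_{i\ge2}\glie(\phi;i)_k$.
  \end{enumerate}
\end{stmt}

Premet \cite{Pr03} has given a uniform treatment of the theory recalled in
this subsection.

\section{The Levi factor over a field}

In this section $k$ is either $F$ or any algebraically closed field of
characteristic $0$. In both cases the elements of the orbit with our label
have smooth centralizers.

\subsection{Generic elements}

Call $X\in V_{0,k}$ \emph{generic} if $[\mlie_{0,k},X]=V_{0,k}$.

\begin{stmt}
  \label{stmt:generic}
  Generic elements exist, and $\rank V_0=\rank\mlie_0-\rank\slie$. If $X$
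  is generic, then:
  \begin{enumerate}
  \item[(a)] $X$ has the given label;
  \item[(b)] the stabilizer $L$ of $X$ in $M_k$ is a Levi factor of the
    centralizer of $X$ in $G_k$, and $S_k$ is a maximal torus of $L$;
  \item[(c)] there is an exact sequence of $S_k$-modules
    \[
      0\longrightarrow\Lie(L)\longrightarrow\mlie_k
      \xrightarrow{\ Z\mapsto[Z,X]\ }V_k\longrightarrow0.
    \]
  \end{enumerate}
\end{stmt}

\begin{proof}
  First take $X$ as in \ref{stmt:rep}, with centralizer $C$. Then (a)
  holds, and (b) follows from \ref{stmt:levi}(a). The group $L$ is the
  fixed point scheme of $\Gm$ acting on the smooth group $C$ through
  $\phi$, so it is smooth \cite[A.8.10]{CGP15}. Its Lie algebra is the
  kernel of $Z\mapsto[Z,X]$ on $\mlie_k$. The group $R_u(P)$ does not
  change the degree $2$ component of $X$, so \ref{stmt:levi}(b) shows that
  the $M_k$-orbit of $X$ is dense in $V_k$. Therefore
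  \[
    \dim\,[\mlie_k,X]=\dim M_k-\dim L=\dim V_k,
  \]
  which gives (c). Since $L^o$ is reductive with maximal torus $S_k$, the
  weight zero part of (c) is
  $0\to\slie_k\to\mlie_{0,k}\to V_{0,k}\to0$. So $X$ is generic, and the
  ranks are as stated.

  Every generic element has an open $M_{0,k}$-orbit in the irreducible
  variety $V_{0,k}$, so any two of them are conjugate under $M_0(k)$. This
  group centralizes $S$ and $\phi$. Hence (a)--(c) hold for all generic
  elements.
\end{proof}

In proving the main theorems, we may therefore take $X_E$ and $X_F$ to be
any generic elements.

\subsection{The normalizer of $S$}

\begin{stmt}
  \label{stmt:normalizer}
  Suppose that $g\in G(k)$ normalizes $S_k$ and centralizes $\phi$. Then
  $g=nh$, where $h\in M_0(k)$ and $n\in N_G(T)(\Z)$. The image of $n$ in
  $W$ fixes $\phi$, stabilizes $X_*(S)$, and acts on $X_*(S)$ as $g$ does.
\end{stmt}

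\begin{proof}
  The element $g$ normalizes $M_{0,k}$, so $g^{-1}T_kg$ is a maximal torus
  of $M_{0,k}$. By the conjugacy of maximal tori, $gh^{-1}$ normalizes
  $T_k$ for some $h\in M_0(k)$. After multiplying $h$ on the left by an
  element of $T(k)$, we may suppose that $gh^{-1}$ is the image of some
  $n\in N_G(T)(\Z)$. The last assertion holds because $h$ centralizes $S$
  and $\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
\label{sub:proof-A}

Choose a $W$-invariant positive definite form $(\ ,\ )$ on
$X_*(T)\otimes\Q$. For $\alpha\in X^*(S)$, let $\mlie_\alpha$ and
$V_\alpha$ be the $\alpha$-weight spaces of $S$ in $\mlie$ and $V$.
Theorem~\ref{thm:A} follows from the next result, since the root datum
described there does not involve $k$.

\begin{theorem}
  Let $X\in V_{0,k}$ be generic, with stabilizer $L$ in $M_k$. The root
  datum of $L^o$ is $(X^*(S),R,X_*(S),R^\vee)$, where
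  \[
    R=\{\alpha\in X^*(S)\mid \alpha\neq0,\
    \rank\mlie_\alpha>\rank V_\alpha\},
  \]
  and where $\alpha^\vee$ is the unique vector in $X_*(S)\otimes\Q$ which
  is orthogonal to $\ker\alpha$ and satisfies
  $\langle\alpha,\alpha^\vee\rangle=2$.
\end{theorem}

\begin{proof}
  By \ref{stmt:generic}, $S_k$ is a maximal torus of $L^o$, and $R$ is the
  set of its non-zero weights on $\Lie(L)$. Let $\alpha\in R$, and let
  $\alpha^\vee$ be its coroot in $L^o$. The reflection
  $s_\alpha(y)=y-\langle\alpha,y\rangle\alpha^\vee$ of $X_*(S)$ is induced
  by an element of $L^o(k)\subset M(k)$ normalizing $S_k$. By
  \ref{stmt:normalizer} it is the restriction of an element of $W$, so it
  preserves the form. For $y\in\ker\alpha$ we get
  $(y,\alpha^\vee)=(s_\alpha y,s_\alpha\alpha^\vee)=-(y,\alpha^\vee)$.
  Thus $\alpha^\vee$ is orthogonal to $\ker\alpha$.
\end{proof}

\section{Integrality}
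\label{sec:integral}

\subsection{Transporters between generic vectors}
\label{sub:integral}

Let $\B$, $\pi$, $K$, $F$, $H$ and $T$ be as in \ref{stmt:cartan}. Let
$S\subset T$ be a subtorus which is central in $H$, and write $\hlie$ and
$\slie$ for the Lie algebras of $H$ and $S$. Let $U$ be a representation of
$H$ on a free $\B$-module such that
\[
  S\text{ acts trivially on }U,\qquad
  \rank U=\rank\hlie-\rank\slie.
\]

\begin{prop}
  Suppose that $x,y\in U$ satisfy $\hlie\cdot x=\hlie\cdot y=U$. Then every
  $h\in H(K)$ with $hx=y$ lies in $H(\B)\,S(K)$.
\end{prop}

\begin{proof}
  For $u\in U$, the rule $Z\mapsto Z\cdot u$ defines a map
  $\hlie/\slie\to U$ between free modules of equal rank. Let $\delta(u)$ be
  its determinant in fixed bases. Then $\delta$ is a polynomial function on
  $U$ with coefficients in $\B$, and $\delta(x)$ and $\delta(y)$ are units.
  The identity $(\Ad(g)Z)\cdot gu=g(Z\cdot u)$ gives
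  \[
    \delta(gu)=\chi(g)\,\delta(u),
    \qquad\text{where}\quad
    \chi(g)=\det(g\mid U)\,\det(g\mid\hlie/\slie)^{-1},
  \]
  for points $g$ and $u$ with values in any $\B$-algebra.

  By \ref{stmt:cartan}, $h=h_1\lambda(\pi)h_2$ with $h_1,h_2\in H(\B)$ and
  $\lambda\in X_*(T)$. Since $S$ is central, it suffices to show that
  $\lambda\in X_*(S)$. Replacing $x$ by $h_2x$ and $y$ by $h_1^{-1}y$, we
  may suppose that $y=\lambda(\pi)x$. Then
  $\pi^{\langle\chi,\lambda\rangle}=\delta(y)/\delta(x)$ is a unit. So
  $\langle\chi,\lambda\rangle=0$; that is, $\delta$ is invariant under
  $\lambda$.

  Write $x=\sum_i x_i$, where $x_i\in U$ has weight $i$ for $\lambda$, and
  denote reduction modulo $\pi$ by a bar. Since $y=\sum_i\pi^ix_i$ lies in
  $U$, we have $\bar x_i=0$ for $i<0$. Hence, for $t\in F^\times$,
  \[
    \delta\Bigl(\sum_{i\ge0}t^i\bar x_i\Bigr)
    =\delta(\lambda(t)\bar x)=\delta(\bar x).
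  \]
  The left side is a polynomial in $t$, so the equality also holds at
  $t=0$. Thus $\delta(\bar x_0)=\delta(\bar x)\neq0$, which means that the
  annihilator of $\bar x_0$ in $\hlie_F$ is $\slie_F$.

  Now the subtorus of $T_F$ generated by $S_F$ and the image of $\lambda$
  fixes $\bar x_0$. Its Lie algebra is therefore contained in $\slie_F$, so
  this subtorus is $S_F$. Hence $\lambda\in X_*(S)$.
\end{proof}

\section{The component group}

We return to the notation of \S\ref{sub:labels}. Choose a system of
positive roots $R^+$ in the root datum of \S\ref{sub:proof-A}, and put
\[
  \mu=\sum_{\alpha\in R^+}\alpha^\vee\in X_*(S).
\]
By Theorem \ref{sub:proof-A}, the same $\mu$ serves for every field.

\subsection{Replacing $L^o$ by a torus}

Let $k$, $X$ and $L$ be as in \ref{stmt:generic}, and let $C$ be the
centralizer of $X$ in $G_k$.

\begin{stmt}
  \label{stmt:mu}
  The group $C_L(\mu)$ has identity component $S_k$, and
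  \[
    C_L(\mu)/S_k\simeq L/L^o\simeq C/C^o.
  \]
\end{stmt}

\begin{proof}
  We have $\langle\alpha,\mu\rangle=2$ for each simple root $\alpha$ of
  $R^+$. So no root vanishes on $\mu$, and $C_L(\mu)\cap L^o=S_k$. By the
  conjugacy of Borel pairs in $L^o$, each component of $L$ contains an
  element which normalizes $S_k$ and preserves $R^+$. Such an element
  permutes the positive coroots, so it centralizes $\mu$. This gives the
  first isomorphism. The second holds because $R_u(C)$ is connected.
\end{proof}

\subsection{A smooth group scheme}
\label{sub:gamma}

A generic element remains generic after an extension of algebraically
closed fields, and the component group of its centralizer does not change.
Every algebraically closed field of characteristic $0$ contains
$\overline{\Q}$. So by \ref{stmt:generic}, the group $C_E/C_E^o$ does not
depend on $E$. This proves Theorem~\ref{thm:B} if $F$ has characteristic
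$0$, and otherwise leaves us free to choose $E$.

Suppose from now on that $F$ has positive characteristic. Let $\A$ be the
ring of Witt vectors of $F$, and let $E$ be an algebraic closure of its
field of fractions. Take $X_F\in V_{0,F}$ generic, and lift it to any
$X\in V_{0,\A}$. By Nakayama's lemma,
\[
  [\mlie_{0,\A},X]=V_{0,\A}.
\]
So the image of $X$ in $V_{0,E}$ is generic, and we take it as $X_E$. For
$k=E,F$, let $L_k$ be the stabilizer of $X_k$ in $M_k$.

Let $M_1=C_M(\mu)$, and let $V_1\subset V$ be the zero weight space of
$\mu$. Define $\Gamma$ to be the stabilizer of $X$ in $M_{1,\A}$. It is a
closed subgroup scheme of $G_\A$ which contains $S_\A$, and
$\Gamma_k=C_{L_k}(\mu)$ for $k=E,F$.

\begin{stmt}
  \label{stmt:gamma}
  $\Gamma$ is smooth over $\A$, and $S_\A$ is open and closed in $\Gamma$.
\end{stmt}

\begin{proof}
  Consider the orbit map $M_{1,\A}\to V_{1,\A}$, $g\mapsto\Ad(g)X$. On each
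  geometric fiber, its differential at the identity is surjective: take the
  $\mu$-weight zero part of \ref{stmt:generic}(c). By equivariance, the
  differential is surjective at every point. So the orbit map is smooth by
  \ref{stmt:smooth}(a). Hence $\Gamma$, its fiber over the section $X$, is
  smooth over $\A$.

  By \ref{stmt:mu}, the closed immersion $S_\A\to\Gamma$ is the inclusion
  of the identity component on each geometric fiber. So it is also open,
  again by \ref{stmt:smooth}(a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Let $\OO$ be the integral closure of $\A$ in $E$. It is the union of the
integral closures of $\A$ in the finite extensions of its field of
fractions, and these are complete discrete valuation rings with residue
field $F$. So we have ring homomorphisms $\OO\to E$ and $\OO\to F$. By
\ref{stmt:mu}, $\Gamma(k)/S(k)\simeq C_k/C_k^o$ for $k=E,F$.
Theorem~\ref{thm:B} therefore follows from the next result.

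\begin{theorem}
  For $k=E$ and for $k=F$, the natural homomorphism
  \[
    r_k:\Gamma(\OO)\longrightarrow\Gamma(k)/S(k)
  \]
  is surjective with kernel $S(\OO)$.
\end{theorem}

\begin{proof}
  The scheme $\Spec(\OO)$ is connected, and $S_\A$ is open and closed in
  $\Gamma$. So a morphism $\Spec(\OO)\to\Gamma$ which takes one point into
  $S_\A$ factors through $S_\A$. This identifies both kernels. Since
  $\Gamma$ is smooth, $r_F$ is surjective by Hensel's lemma
  \ref{stmt:smooth}(b).

  It remains to show that $r_E$ is surjective. Let $g\in\Gamma(E)$. Then
  $g$ centralizes $\phi$ and normalizes $\Gamma_E^o=S_E$. Write $g=nh$ as
  in \ref{stmt:normalizer}, with $n\in N_G(T)(\Z)$ and $h\in M_0(E)$, and
  put
  \[
    Y=\Ad(h)X=\Ad(n^{-1})X.
  \]
  The image of $n$ in $W$ fixes $\phi$ and stabilizes $X_*(S)$, so $\Ad(n)$
  preserves the lattices $\mlie_0$ and $V_0$. Hence $Y\in V_{0,\A}$ and
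  $[\mlie_{0,\A},Y]=V_{0,\A}$.

  Choose a finite extension $K\subset E$ of the field of fractions of $\A$
  such that $h\in M_0(K)$, and let $\B=\OO\cap K$. The torus $S$ is central
  in $M_0$ and acts trivially on $V_0$, and
  $\rank V_0=\rank\mlie_0-\rank\slie$ by \ref{stmt:generic}. So
  Proposition~\ref{sub:integral} applies to $H=M_{0,\B}$, $U=V_{0,\B}$ and
  the vectors $X$ and $Y$. It gives $h=h's$ with $h'\in M_0(\B)$ and
  $s\in S(K)$. Then
  \[
    gs^{-1}=nh'\in G(\B)\cap\Gamma(K)=\Gamma(\B),
  \]
  the last equality holding because $\Gamma$ is closed in $G_\A$. Thus
  $gs^{-1}$ lies in $\Gamma(\OO)$, and $r_E$ maps it to the class of $g$.
\end{proof}

\end{document}
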